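\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{The Threshold for Computing Approximate Equilibria\\ in Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that finds a $[(1+o(1))d/\ln d]^d$-approximate pure Nash equilibrium in any weighted congestion game with polynomial costs of degree at most $d$. The best earlier guarantees, deterministic or randomized, have the form $[\Theta(d)]^d$. The algorithm starts from an arbitrary state and makes only moves that benefit the moving player.

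We also prove matching lower bounds. Unconditionally, reaching a $\frac15(d/\ln d)^d$-approximate equilibrium can require exponentially many improving moves. Moreover, unless Sink-of-Verifiable-Line can be solved in quasi-polynomial time, no polynomial-time algorithm of any kind achieves the factor $[d/(22\ln d)]^d$ for large $d$. These hard games have succinct strategy sets with easily computed best responses. For explicitly listed strategies we rule out the factor $[d/(22\ln d)]^{d/2}$. So although $d$-approximate equilibria always exist, under this assumption even $2^{O(d)}$-approximate ones cannot be computed efficiently.
\end{abstract}

\section{Introduction}

In a \emph{weighted congestion game}, each player selects a set of resources, and the cost of a resource grows with the total weight of its users. Games with equal weights have pure Nash equilibria~\cite{Ros}, but finding one is PLS-complete~\cite{FPT}. With unequal weights there may be none. One therefore looks for \emph{$\rho$-approximate equilibria}, in which no player can reduce her cost by a factor greater than $\rho$.

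For polynomial costs of degree $d$ with nonnegative coefficients, such states exist already for $\rho=d$~\cite{CF}. The known polynomial-time algorithms only reach $\rho=[\Theta(d)]^d$. This paper asks where in this range efficient computation stops being possible. The answer we obtain is $[\Theta(d/\log d)]^d$.

\subsection{Related Work}

Caragiannis, Fanelli, Gravin and Skopalik introduced the method of treating players in phases of decreasing cost. It gives the factor $d^{O(d)}$ for unweighted games~\cite{CFGS11} and $d^{2d+o(d)}$ for weighted games~\cite{CFGS15}. Feldotto et al.~\cite{FGKS} obtained $(d/\ln2)^d\poly(d)$ with a randomized algorithm based on Shapley values.

Our starting point is the algorithm of Giannakopoulos, Noarov and Schulz~\cite{GNS}. It is deterministic, uses best responses in the original game, and guarantees $(4d)^d\poly(d)$. Its analysis rests on the price of anarchy of $(d+1)$-approximate equilibria, which they show to be $[\Theta(d)]^d$. By comparison, the price of anarchy of exact equilibria is $[(1+o(1))d/\ln d]^d$~\cite{Aland}. For unweighted games, Ravindran Vijayalakshmi and Skopalik~\cite{VS} improved on~\cite{CFGS11} by using modified costs in the preparatory moves of each phase. Factors close to $d+1$ can be reached in a number of steps that depends on the magnitudes of the numbers in the instance (see~\cite{Ren}). Here, ``polynomial'' always refers to the bit size.

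Skopalik and V\"ocking~\cite{SV} proved PLS-completeness for every approximation factor, together with exponential lower bounds for approximate dynamics. Their cost functions are not polynomials of bounded degree with nonnegative coefficients. For that class we know of no earlier hardness result for a constant factor $\rho>1$. Approximating the optimal \emph{social cost} better than the $(d+1)$-st Bell number is NP-hard~\cite{PG}. This does not imply hardness for equilibria, which can be far from optimal.

\subsection{Our Results and Techniques}

Our first result (Theorems~\ref{th:time} and~\ref{th:approx}) is a deterministic polynomial-time algorithm with approximation factor $[(1+o(1))d/\ln d]^d$. This improves on~\cite{GNS,FGKS} by a factor of $[\Theta(\log d)]^d$. We keep the phases of~\cite{CFGS15,GNS} and the outline of their analysis. As in~\cite{VS}, we change the preparatory moves. A player now evaluates a new strategy with a toll proportional to what it would cost her if she were alone. (A similar term strengthens the convex relaxation in~\cite{AE}.) The toll reduces the loss in the approximate potential from $d+1$ to $O(\log d)$. Every move lowers the true cost of the mover, although it need not be a best response.

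Our second result (Theorem~\ref{th:dyn}) shows that this factor is optimal, including the constant in the base, among all algorithms that follow improving moves from a given state. It needs no complexity assumption.

Our third result (Theorem~\ref{th:hard}) concerns arbitrary algorithms. It is a quasi-polynomial reduction from Sink-of-Verifiable-Line (SVL)~\cite{AKV,BPR}. This problem is hard if indistinguishability obfuscation and injective one-way functions exist with subexponential security~\cite{BPR}. It is easy to let players with large costs control players with small costs, as in the circuit simulation of~\cite{SV}. The difficulty is to send information the other way. We do this with \emph{locks}. A lock is a gadget that is congested whenever a certain claim is false, and that much cheaper players can clear when the claim is true.

Our locks use Feige's partition systems~\cite{Feige}, which were brought to congestion games in~\cite{PG}. They also use a standard algebraic proof system~\cite{BFL,ALMSS}, arranged so that every symbol of the proof can itself be checked locally, in the spirit of~\cite{GRR}. Storing checkpoints of the line is familiar from the pebbling arguments of~\cite{BPR,HY}.

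Some gaps remain. For arbitrary algorithms we determine the base only up to a constant. If, in addition, all strategies must be listed explicitly, we place the threshold between $d^{d/2-o(d)}$ and $d^{d-o(d)}$. We do not prove PLS-hardness.

\section{Model and Notation}

A game of degree $d\ge1$ has $n$ players and a finite set of resources. Player $u$ has a rational weight $w_u>0$ and a family $S_u$ of sets of resources, her \emph{strategies}. Resource $e$ has a cost function $c_e$, a polynomial of degree at most $d$ with nonnegative rational coefficients. Such a function $c$ is nondecreasing and satisfies
\begin{equation}\label{eq:scale}
c(\alpha x)\le\alpha^dc(x)\qquad(\alpha\ge1,\ x\ge0).
\end{equation}
In a state $\s=(s_u)_u$, let $x_e(\s)$ be the total weight on $e$, and let $x_{R,e}(\s)$ be the part contributed by a set $R$ of players. Put
\[
C_u(\s)=w_u\sum_{e\in s_u}c_e(x_e(\s)),\qquad
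C_R(\s)=\sum_{u\in R}C_u(\s)=\sum_ex_{R,e}(\s)\,c_e(x_e(\s)).
\]
We call $C_u$ the \emph{cost} of $u$, and $C_u/w_u$ her \emph{latency}. A switch of $u$ to $\sigma\in S_u$ is a \emph{$\rho$-move} if $C_u(\s)>\rho\,C_u(\s_{-u},\sigma)$. A $1$-move is called \emph{improving}. A state without $\rho$-moves is a \emph{$\rho$-equilibrium}.

In statements about running time, $d$ is a constant. We assume that, given nonnegative prices on the resources, a cheapest strategy of a player can be found in polynomial time. This holds for network games, and for \emph{explicit} games, in which all strategies are listed. It also holds for games in \emph{product form}. There, each $S_u$ is given as a union of families $\{\sigma_1\cup\dots\cup\sigma_k:\sigma_j\in\mathcal L_j\}$, where the explicit lists $\mathcal L_1,\dots,\mathcal L_k$ of a family involve pairwise disjoint sets of resources.

\section{The Algorithm}

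Let $\kappa$ be the least positive integer with
\begin{equation}\label{eq:kappa}
\Big(1+\frac d\kappa\Big)\Big(1+\frac1\kappa\Big)^d\le\frac\kappa4,
\end{equation}
and set
\[
\beta=1+d/\kappa,\qquad\lambda=(\kappa+1)^d,\qquad p=32(d+1)^2\beta^2\lambda.
\]
For fixed $\varepsilon>0$, substituting $\lceil(1+\varepsilon)d/\ln d\rceil$ for $\kappa$ makes the left side of~\eqref{eq:kappa} at most $(1+\ln d)d^{1/(1+\varepsilon)}=o(d/\ln d)$. Hence $\kappa\le(1+o(1))d/\ln d$, and
\begin{equation}\label{eq:p}
12p\le[(1+o(1))d/\ln d]^d.
\end{equation}
We will compute a $12p$-equilibrium.

\subsection{The Potential Function Technique}

We begin with two inequalities for a single cost function $c$.

\begin{lemma}\label{lem:smooth}
For all $k>0$ and $x,y,z\ge0$,
\[
y\,c(z+x+y)\le(1+k)^d\,y\,c(z+y)+\frac{(1+1/k)^d}{k}\,x\,c(z+x).
\]
\end{lemma}
\begin{proof}
If $x\le ky$, then $z+x+y\le(1+k)(z+y)$, and by~\eqref{eq:scale} the first term suffices. Otherwise $y<x/k$ and $z+x+y\le(1+1/k)(z+x)$, and the second term suffices.
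\end{proof}

\begin{lemma}\label{lem:int}
Let $0<w\le x$ and $I=\int_{x-w}^xc(t)\,dt$. Then
\[
\frac{w\,c(x)}{d+1}\le I\le w\,c(x)\qquad\text{and}\qquad\beta I+\lambda\,w\,c(w)\ge w\,c(x).
\]
\end{lemma}
\begin{proof}
The upper bound on $I$ is monotonicity. Put $z=w/x$. Since $c(t)\ge(t/x)^dc(x)$ for $t\le x$, and $(1-z)^d\le1/(1+dz)$,
\[
I\ge x\,c(x)\,\frac{1-(1-z)^{d+1}}{d+1}\ge\frac{w\,c(x)}{1+dz}.
\]
This gives the lower bound on $I$. It also gives the last inequality when $z\le1/\kappa$. When $z>1/\kappa$, we have $\lambda c(w)\ge c(x)$ by~\eqref{eq:scale}.
\end{proof}

The last inequality of Lemma~\ref{lem:int} motivates the toll. Define
\[
A_u(\sigma)=w_u\sum_{e\in\sigma}c_e(w_u),\qquad
T_u(\s)=\min_{\sigma\in S_u}\big[\beta\,C_u(\s_{-u},\sigma)+\lambda A_u(\sigma)\big].
\]
Note that $A_u(s_u)\le C_u(\s)$, and that computing $T_u$ is a cheapest-strategy problem. If $C_u(\s)>2T_u(\s)$, we call a switch to a minimizing $\sigma$ a \emph{tolled move}. Tolled moves are improving. Groups of players without tolled moves satisfy a bound of price-of-anarchy type.

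\begin{lemma}\label{lem:poa}
Let $b\ge0$ and suppose that $C_u(\s)\le2T_u(\s)+b$ for all $u\in R$. If $\s'$ agrees with $\s$ outside $R$, then $C_R(\s)\le8\beta\lambda\,C_R(\s')+2nb$.
\end{lemma}
\begin{proof}
Use $\sigma=s'_u$ in the definition of $T_u$, and write $y_e=x_{R,e}(\s')$. By Lemma~\ref{lem:smooth} with $k=\kappa$, and by~\eqref{eq:kappa},
\[
\sum_{u\in R}T_u(\s)\le\beta\sum_ey_e\,c_e(x_e(\s)+y_e)+\lambda C_R(\s')
\le2\beta\lambda\,C_R(\s')+\tfrac14C_R(\s).
\]
Insert this into $C_R(\s)\le2\sum_{u\in R}T_u(\s)+nb$ and rearrange.
\end{proof}

The next lemma is a version of the ``last move'' argument of~\cite{CFGS11,GNS}.

\begin{lemma}\label{lem:last}
Let a sequence of unilateral moves lead from $\s$ to $\s'$, and let $R$ be the set of players who move. Let $f_u$ be the cost of $u$ just before her first move, and $l_u$ her cost just after her last move. Then $C_R(\s')\le(d+1)\sum_{u\in R}l_u$ and $C_R(\s)\le(d+1)\sum_{u\in R}f_u$.
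\end{lemma}
\begin{proof}
Let $z_e$ be the weight on $e$ of the players outside $R$. Lemma~\ref{lem:int} gives $C_R(\s')\le(d+1)\sum_e\int_{z_e}^{x_e(\s')}c_e$. Cut each interval of integration into pieces of length $w_u$, one for each $u\in R$ with $e\in s'_u$, in the order of their last moves. The right endpoint of the piece of $u$ is at most the load of $e$ just after her last move. So her pieces contribute at most $l_u$ in total. Reversing the sequence gives the second bound.
\end{proof}

\subsection{Description of the Algorithm}

Let $b_0$ be one more than the largest cost in the initial state. Let $c_{\min}$ be the smallest positive value of $w_uc_e(w_u)$. (If there is none, all costs are zero.) Set
\[
\xi=2d(2d+1)^d,\qquad g=8(d+1)\xi p^2n,\qquad b_i=b_0g^{-i}.
\]

\begin{algorithm}[ht]
\caption{Computing a $12p$-equilibrium from an arbitrary state $\s$}\label{alg}
\begin{algorithmic}[1]
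\State declare all players unfixed
\For{$i=0,1,\dots$, up to and including the first $i$ with $b_i\le c_{\min}$}
\While{one of the following rules applies to an unfixed player $u$}
\State if $C_u(\s)\ge b_i$ and $u$ has a $p$-move, let her play a best response
\State if $b_{i+1}\le C_u(\s)<b_i$ and $u$ has a tolled move, let her make it
\EndWhile
\State fix every unfixed player $u$ with $C_u(\s)\ge b_i$
\EndFor
\end{algorithmic}
\end{algorithm}

We call iteration $i$ of the outer loop \emph{phase $i$}. The \emph{volume} of a sequence of moves is the sum, over its moves, of the mover's cost just before the move.

\subsection{Running Time}

\begin{theorem}[Key Property]\label{th:key}
The volume of phase $i$ is at most $2pnb_i$.
\end{theorem}
\begin{proof}
Write $b=b_i$. Take any finite initial segment of the phase. Say it leads from $\s$ to $\s'$, has volume $V$, and has $R$ as its set of movers. We use a potential in which the tolls are capped at the scale of the phase:
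\[
\Psi=\beta\sum_e\int_0^{x_e}c_e(t)\,dt+\lambda\sum_u\min\{A_u(s_u),b\}.
\]
Consider a move by a player of cost $C$. View it as her removal followed by her insertion, and apply Lemma~\ref{lem:int}.
\begin{itemize}
\item In a tolled move, $A_u(s_u)\le C<b$, so the removal lowers $\Psi$ by at least $C$. The insertion raises it by at most $T_u<C/2$.
\item In a $p$-move under the first rule, the removal lowers $\Psi$ by at least $C/(d+1)$. The insertion raises it by at most $(\beta+\lambda)C/p\le C/(2(d+1))$.
\end{itemize}
So every move lowers $\Psi$ by at least $C/(2(d+1))$. The total decrease is at most what the removal of all of $R$ from $\s$ would achieve. Therefore
\begin{equation}\label{eq:vol}
V\le2(d+1)\big(\beta\,C_R(\s)+\lambda nb\big).
\end{equation}

In $\s$, every unfixed player either has cost below $b$ or has no tolled move. For $i=0$ this is the choice of $b_0$, and for $i\ge1$ it holds because phase $i-1$ has ended. So Lemma~\ref{lem:poa} applies to $R$. A move from cost $C$ leaves the mover with cost below $C/p$ under the first rule, and below $b$ under the second. So Lemma~\ref{lem:last} gives $C_R(\s')\le(d+1)(V/p+nb)$. Substituting both bounds into~\eqref{eq:vol},
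\[
V\le16(d+1)^2\beta^2\lambda\,(V/p+nb)+(d+1)(4\beta+2\lambda)nb\le V/2+pnb.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:time}
Algorithm~\ref{alg} runs in polynomial time and makes only improving moves.
\end{theorem}
\begin{proof}
Each move of phase $i$ is improving and adds at least $b_i/g$ to the volume. So the phase has at most $2png=O(n^2)$ moves. The number of phases is polynomial in the bit size of the game.
\end{proof}

\subsection{Approximation Factor}

\begin{theorem}\label{th:approx}
Algorithm~\ref{alg} returns a $12p$-equilibrium, and $12p\le[(1+o(1))d/\ln d]^d$.
\end{theorem}
\begin{proof}
Let $\s'$ be the final state. A player who is never fixed ends with cost below $c_{\min}$, hence with cost zero. So let $u$ be fixed after phase $i$, in state $\s$. Then $C_u(\s)\ge b_i$, and $u$ has no $p$-move in $\s$.

Let $R$ be the set of players who move afterwards. By Theorem~\ref{th:key}, their moves have volume at most $4pnb_i/g$. By Lemma~\ref{lem:last} and the choice of $g$, both $\xi C_R(\s)$ and $\xi C_R(\s')$ are at most $b_i/(2p)\le C_u(\s)/(2p)$.

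Fix $\sigma\in S_u$. Apply Lemma~\ref{lem:smooth} to each $e\in\sigma$, with $k=1/(2d)$, $y=w_u$, $x$ the weight of $R$ on $e$ (first in $\s'$, then in $\s$), and $z$ the weight of the players outside $R\cup\{u\}$. Since $(1+k)^d\le2$, we get
\[
C_u(\s'_{-u},\sigma)\le2C_u(\s_{-u},\sigma)+\frac{C_u(\s)}{2p},\qquad
C_u(\s_{-u},\sigma)\le2C_u(\s'_{-u},\sigma)+\frac{C_u(\s)}{2p}.
\]
The first inequality, for $\sigma=s_u$, gives $C_u(\s')\le3C_u(\s)$. The second, together with $C_u(\s)\le p\,C_u(\s_{-u},\sigma)$, gives $C_u(\s)\le4p\,C_u(\s'_{-u},\sigma)$ for every $\sigma$. Hence $u$ has no $12p$-move in $\s'$. The bound on $12p$ is~\eqref{eq:p}.
\end{proof}

\section{Lower Bound for Improving Moves}

We now show that no choice of improving moves does substantially better. The construction turns a chain like those in price-of-anarchy lower bounds~\cite{GS,GNS} into an amplifier, and builds a counter from such amplifiers. Auxiliary notation is local to each of the remaining sections.

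\begin{theorem}\label{th:dyn}
Let $k$ be a positive integer with $(k+1)^d\ge12k^{d+1}$, and let $\rho<(k+1)^d/4$. For every large $m$ there is a game of degree $d$ and size $\poly(m)$, with two strategies per player, and a state from which no sequence of fewer than $2^{m-1}$ improving moves reaches a $\rho$-equilibrium. For large $d$ one can take $\rho=\frac15(d/\ln d)^d$.
\end{theorem}
\begin{proof}
For the last sentence, take $k=\lfloor d/\ln d\rfloor$. Then $(1+1/k)^d\ge e^{d/(k+1)}\ge(1-o(1))d\ge12k$.

\emph{Gadgets.} Put $L=(k+1)^d$ and $K=(12k+2)L$. Each player has a level $j\in\mathbb Z$, weight $2^j$, and two strategies, \emph{off} and \emph{on}. Her off strategy contains a private resource of constant cost $2^j$.

A \emph{chain} consists of layers of $2k$ players at consecutive levels. One player of the top layer is its \emph{head}. Each player $v$ outside the bottom layer has a \emph{link}, a resource of cost $3w_v\big(x/((k+1)w_v)\big)^d$. It belongs to her on strategy and to the off strategies of the layer below, which has total weight $kw_v$.

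A player $v$ may also \emph{require} a given strategy of a player $u$ at least $m$ levels higher. For this we add a resource of cost $Kw_vx/w_u$ to the on strategy of $v$ and to the other strategy of $u$. If the requirement is violated, this resource adds at least $Kw_v$ to the latency of $v$ when she is on. If it is met, it adds at most $K2^{-m}w_v$. It always adds at most $2K2^{-m}w_u$ to the latency of $u$. There will be $O(km^3)$ players and at most one requirement per pair. So for large $m$, contributions of the last two kinds total at most $w/L$ for a player of weight $w$.

Her latency when off thus lies in $[w,(12k+2)w]$. If the layer above her is entirely off, it is at most $w+12kw(k/(k+1))^d+w/L<3w$. We obtain three rules.
\begin{enumerate}
\item[(a)] If one of her requirements is violated, off is better than on by a factor of at least $L$.
\item[(b)] If her requirements are met and the layer below her (if any) is entirely on, her latency when on is at most $4w/L$. So on is better by a factor of at least $L/4$.
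\item[(c)] If a chain is entirely off, only players of its bottom layer can improve.
\end{enumerate}

\emph{The game.} For $i=1,\dots,m$, module $i$ has two chains $A_i,B_i$ on the levels $-2mi,\dots,2mi$, with heads $a_i,b_i$. It also has a player $z_i$ at level $2mi-m$. The requirements are as follows.
\begin{itemize}
\item The bottom layer of $A_i$ requires $b_1,\dots,b_{i-1}$ to be on.
\item Player $z_i$ requires $a_i$ to be on and $b_i$ to be off.
\item All players of modules $1,\dots,i-1$ require $z_i$ to be off.
\item The bottom layer of $B_i$ requires $z_i$ to be on and all players of modules $1,\dots,i-1$ to be off.
\end{itemize}

\emph{In a $\rho$-equilibrium, all $b_i$ are on.} Suppose some $z_i$ is on, and take the largest such $i$. By (a), modules $1,\dots,i-1$ are off. By (b), applied layer by layer, $B_i$ is entirely on. This violates a requirement of $z_i$, contradicting (a). So all $z_i$ are off. Now suppose some $b_i$ is off, and take the least such $i$. By (b), $A_i$ is entirely on, and then so is $z_i$, a contradiction.

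\emph{Length.} Let $N_i$ be the least length of an improving sequence that starts with modules $1,\dots,i$ off and ends with $b_1,\dots,b_i$ on. In such a sequence, consider the first move in $B_i$. By (a) and (c), at that moment modules $1,\dots,i-1$ are off and $z_i$ is on. By (a), $a_i$ was on at some earlier time. At the first move in $A_i$, earlier still, $b_1,\dots,b_{i-1}$ were on. So modules $1,\dots,i-1$ go from being off to having $b_1,\dots,b_{i-1}$ on in two disjoint periods, and $N_i\ge2N_{i-1}$. Since $N_1\ge1$, the all-off state has the required property.
\end{proof}

\section{Lower Bound for Arbitrary Algorithms}

An instance of SVL consists of circuits $\mathsf S$ and $\mathsf V$ and a string $y_0$. The first argument of $\mathsf V$ is an $m$-bit number $t$. Writing $y_t=\mathsf S^t(y_0)$, we are promised that $\mathsf V(t,y)=1$ if and only if $y=y_t$. The task is to find $y_{2^m-1}$.\footnote{The usual definition asks for $y_T$ for a given $T$. To reduce it to ours, append a step counter to $y$, and let the rest of the string stay constant after step $T$.} In this section $n$ is the size of the instance, and \emph{quasi-polynomial} means $2^{\polylog(n)}$.

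\begin{theorem}\label{th:hard}
For every sufficiently large $d$, SVL reduces in quasi-polynomial time to each of the following problems for games of degree $d$:
\begin{enumerate}
\item[(i)] finding a $[d/(22\ln d)]^{d}$-equilibrium of a game in product form;
\item[(ii)] finding a $[d/(22\ln d)]^{d/2}$-equilibrium of an explicit game.
\end{enumerate}
The games use only the weights $1$ and $d^{-2}$.
\end{theorem}

Let $r$ be the power of two with $d/(2\ln d)<r\le d/\ln d$, and put
\[
B=\frac{r^d}{12(8r)^r},\qquad G=3(r+1)2^d,\qquad\Delta=\frac{B}{16(r+1)},\qquad\rho_0=\frac{\Delta}{5\cdot4^d}.
\]
For large $d$ we have $(8r)^r\le e^d$. Since $8e<22$, it follows that $\rho_0\ge[d/(22\ln d)]^d$. It therefore suffices to treat $\rho=\rho_0$ in case (i) and $\rho=\sqrt{\rho_0}$ in case (ii).

\subsection{Claims and Labels}

We need a family of claims about $y_t$, each with a proof that can be described by claims of the same family. The following lemma provides one. It is proved in Appendix~\ref{app}.

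\begin{lemma}\label{lem:claims}
In quasi-polynomial time one can construct a set of \emph{claims}, each of which is true or false at each time $t$. It includes all statements ``bit $k$ of $y_t$ equals $b$''. For each claim one can also construct the following data, which do not depend on $t$:
\begin{itemize}
\item a set of \emph{questions} $u$ with probabilities $p_u>0$, each with a set of \emph{labels};
\item for each question, a list of pairs of claims, where each label \emph{asserts} one claim of each pair;
\item a distribution of \emph{cells}, where a cell names questions $u_1,\dots,u_r$ and specifies, for each $j$, which labels of $u_j$ \emph{fill position $j$}.
\end{itemize}
At time $t$ each question has a nonempty set of \emph{valid} labels. If the claim is true, one valid label of each question is \emph{canonical}. Validity can be computed from $t$, and truth and canonical labels from $(t,y_t)$, in quasi-polynomial time. Moreover:
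\begin{enumerate}
\item[(a)] A label of $u$ fills at most one position of any cell, and it fills a position with probability at most $p_u$.
\item[(b)] Suppose the claim is true. Then the canonical labels together fill exactly one position of each cell, and they assert only true claims. Every other label asserts a false claim in at least a quarter of its pairs.
\item[(c)] Suppose the claim is false. Let $a_1,\dots,a_r$ be valid labelings of a set $W$ of questions of probability at least $1/2$. Then with probability at least $(4r)^{-r}/12$, for every $j$ we have $u_j\in W$ and $a_j(u_j)$ fills position $j$.
\item[(d)] Let $X_1,\dots,X_r$ be sets of questions, each of probability at most $2^{-d}$. For a random cell let $Y=|\{j:u_j\in X_j\}|$. Then $\mathbb E[(2+Y)^d]\le3\cdot2^d$.
\end{enumerate}
\end{lemma}

\subsection{Locks}

A \emph{lock} for a claim has players of weight $1$, and \emph{sites} that their strategies \emph{occupy}. Sites will later be turned into resources. Every player $\tau$ has a mass $p_\tau$, which is divided among her \emph{tasks}. A task consists in choosing a label for a question. Sites have masses too.

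\paragraph{The lock for case (i).}
The players are the strings $\tau\in\{0,1\}^{j-1}$ with $1\le j\le r$, viewed as nodes of a binary tree. Player $\tau$ has mass $2^{1-j}$, and a task of mass $p_\tau p_u$ for every question $u$. She chooses a label for each task, and a direction $\alpha\in\{0,1\}$. She then \emph{points} to all strings that begin with $\tau\alpha$.

For each leaf $\omega\in\{0,1\}^r$ and each cell $c$ there is a site of mass $2^{-r}\Pr[c]$. Player $\tau$ occupies it if she points to $\omega$ and her label for $u_j$ fills position $j$ of $c$.

\paragraph{The lock for case (ii).}
Consider the tree of sequences of at most $r$ questions. The mass of a sequence is the product of the probabilities of its entries. The players are the nonempty sequences. Each has one task, for her last entry. She either chooses a label for it or \emph{parks}.

For each sequence $\sigma$ of length less than $r$ and each cell $c$ there is a site of mass $p_\sigma\Pr[c]$. It is occupied by the children of $\sigma$ whose labels fill a position of $c$. For each sequence $\sigma$ of length $r$ there is a site of mass $p_\sigma$. It is occupied by the parked prefixes of $\sigma$, where a sequence counts as a prefix of itself.

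\medskip
In both locks the players have total mass $r$, and the sites have total mass at most $r+1$. A site has at most $r$ occupants. A strategy of $\tau$ occupies sites of total mass at most $p_\tau$; in case (ii) this uses Lemma~\ref{lem:claims}(a). Writing $\mu$ for the mass of a site and $x$ for its number of occupants, we call a lock
\[
\text{\emph{jammed} if }\sum_{\text{sites}}\mu x^d\ge B,\qquad\text{and \emph{open} if }\sum_{\text{sites}}\mu(x+1)^d\le G.
\]

\begin{lemma}\label{lem:jam}
Suppose the claim is false, and each player uses invalid labels on at most a $1/(2r)$ fraction of her mass. Then the lock is jammed.
\end{lemma}
\begin{proof}
It suffices to show that the sites with $r$ occupants have mass at least $(8r)^{-r}/12$.

In case (i), follow the directions from the root to a leaf. The $r$ players on this path all have valid labels on a common set of questions of probability at least $1/2$. Apply Lemma~\ref{lem:claims}(c) to the sites of that leaf.

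In case (ii), all labels in use are valid. Let $\sigma$ have length $j$, and suppose its nonempty prefixes are all parked. We show by downward induction on $j$ that the sites at or below $\sigma$ with $r$ occupants have mass at least $p_\sigma2^{j-r}(4r)^{-r}/12$. This is clear for $j=r$. If the labeled children of $\sigma$ have mass at least $p_\sigma/2$, use Lemma~\ref{lem:claims}(a) and (c). Otherwise sum the inductive bound over the parked children. Finally take $\sigma$ empty.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose the claim is true and the lock is part of a game that is in a $\rho$-equilibrium. Let $\Lambda>0$. Suppose that the latency of each player $\tau$ of the lock, in this state and after any deviation of hers, is the sum of the following nonnegative terms:
\begin{itemize}
\item at most $\Lambda\mu(x+1)^d$ for each site that she occupies;
\item a fee of $4\cdot2^d\rho\Lambda p_\tau$ if she parks;
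\item for each labeled task of mass $p$, at most $2^{d+1}\Lambda p$ if the label is canonical, and at least $\Delta\Lambda p$ otherwise.
\end{itemize}
Then the lock is open.
\end{lemma}
\begin{proof}
Write $h=\Lambda p_\tau$ for the player $\tau$ under discussion.

\emph{Case (i).} Call a player \emph{accurate} if her labels are non-canonical on at most a $2^{-d}$ fraction of her mass. If all players pointing to a leaf $\omega$ are accurate, then Lemma~\ref{lem:claims}(b) and (d) give
\begin{equation}\label{eq:leaf}
\sum_{\text{sites of }\omega}\mu(x+1)^d\le2^{-r}\cdot3\cdot2^d.
\end{equation}
We prove the following by induction from the bottom of the tree: if all ancestors that point to $\tau$ are accurate, then so are $\tau$ and her descendants.

Suppose $\tau$ is inaccurate and has direction $\alpha$. Her latency exceeds $2^{-d}\Delta h=5\cdot2^d\rho h$. She does not point to the subtree in direction $1-\alpha$, so by induction all players in it (if any) are accurate. Let her switch to that direction with canonical labels. Then~\eqref{eq:leaf} holds at each leaf she points to, and her latency is at most $3\cdot2^dh+2^{d+1}h=5\cdot2^dh$. This is a $\rho$-move, a contradiction. So $\tau$ is accurate, and the induction hypothesis applies to both her children.

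Taking $\tau$ to be the root shows that all players are accurate. Now sum~\eqref{eq:leaf} over the leaves.

\emph{Case (ii).} We prove by induction from the bottom: if no nonempty prefix of $\sigma$ is parked, then all proper descendants of $\sigma$ use canonical labels.

Suppose a child $\tau$ of $\sigma$ uses a non-canonical label. Her latency is at least $\Delta h=5\cdot4^d\rho^2h$. She is not parked, so by induction none of her descendants is. Parking would therefore give her latency at most $(4\rho+1)2^dh$, which is a $\rho$-move. Hence every child of $\sigma$ is parked or canonical.

A parked child has latency at least $4\cdot2^d\rho h$. By Lemma~\ref{lem:claims}(b) she would be alone on the sites of her canonical label, with latency at most $3\cdot2^dh$. This is again a $\rho$-move. So all children are canonical, and the induction hypothesis applies to them.

Taking $\sigma$ empty shows that every site has at most one occupant.
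\end{proof}

\subsection{Description of the Game}

To let a player of weight $1$ \emph{read} a lock at \emph{rate} $\theta$, we create a new resource of cost $\theta\mu x^d$ for each site of mass $\mu$. We add it to the strategies in the lock that occupy the site, and to designated strategies of the reader. Reading adds at least $\theta B$ to her latency if the lock is jammed, and at most $\theta G$ if it is open.

Let $\Lambda$ be the total rate of all readings created for a lock. Locks with $\Lambda=0$ are omitted. In case (ii) we charge the parking fees of Lemma~\ref{lem:open} through private resources of constant cost. The first two conditions of that lemma then hold.

\paragraph{Registers.}
There are $m$ registers, numbered $i=0,\dots,m-1$. Each has layers $1,\dots,J$, and each layer has a lock for every claim. For each bit position $k$, register $i$ has a \emph{reporter} of weight $1$ with strategies $b\in\{0,1\}$. Strategy $b$ reads, at rate $Z_i$, the lock in layer $J$ for ``bit $k$ of $y_t$ equals $b$''. The reporters of register $i$ thus spell a string $Y_i$. We choose $J$ and the $Z_i$ below.

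Consider a task of mass $p$ in a lock of layer $j\ge2$, and let its question have $N$ pairs of claims. Each label reads, at rate $\Lambda p/(4(r+1)N)$, the lock in layer $j-1$ of each claim that it asserts. Labels of the task that assert the same member of a pair share that reading.

A lock thereby creates readings of total rate $2r\Lambda/(4(r+1))\le\Lambda/2$. So the values $\Lambda$ in layer $j$ of register $i$ sum to at most
\begin{equation}\label{eq:decay}
2nZ_i\,2^{j-J}.
\end{equation}
This decay is what lets very cheap players control the reporters.

\paragraph{The control circuit.}
For $i=m-1,\dots,0$, define
\[
t_i=2^i+\sum_{i'>i}\beta_{i'}2^{i'},\qquad\beta_i=\mathsf V(t_i,Y_i),
\]
and let $t=\sum_i\beta_i2^i$. If $t>0$ and $i$ is least with $\beta_i=1$, then $t_i=t$ and $Y_i=y_t$. So $y_t$ and $y_{t+1}=\mathsf S(y_t)$ can always be computed from the reporters.

In register $i$, truth and validity refer to time $t_i$. A label is \emph{permitted} if it is valid, with one exception: in layer $1$, if $t_i=t+1$ and the claim of the lock is true, only the canonical label is permitted.

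Fix a circuit of quasi-polynomial size, with gates of fan-in at most two, that computes these permissions from the reporters. For each register, claim, question and label it has two output gates. One serves layer $1$. The other serves all higher layers, and is connected only to reporters of higher-numbered registers. The circuit does not depend on $J$ or on the $Z_i$.

Let $\nu=d^2$ and $\Gamma=(\nu^2+1)^d$. Each gate is represented by $\nu^2$ players of weight $1/\nu$. A strategy of such a player is a guess of the inputs of the gate, and its \emph{value} is the resulting output. The value of a reporter is her strategy. A \emph{wire} is a reporter or the set of players of a gate.

For a player of weight $w$, a \emph{probe} of a wire for value $b$ at \emph{price} $\pi$ is a new resource of cost $\pi(x/w)^d$. It belongs to designated strategies of hers, and to all strategies of value $1-b$ in the wire. There are two kinds of probes.
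\begin{itemize}
\item In a lock, each label of a task of mass $p$ probes its permission gate for value $1$, at price $\Lambda p$.
\item Let $\pi_g$ be the total price of the probes of gate $g$. Each player of $g$ probes each input for the value she guesses, at price $\Gamma\pi_g$. These prices are defined from the outputs backwards, and gates with $\pi_g=0$ are omitted.
\end{itemize}
A probe adds $\pi$ to the latency of the prober if the whole wire has value $b$, and at least $\nu^d\pi$ if the whole wire has value $1-b$. It never adds more than $\Gamma\pi$ to anyone's latency.

\paragraph{Scales.}
A gate $g$ passes a total price of at most $4\nu^2\Gamma\pi_g$ to its inputs. Let $P$ bound the number of labels of a question, let $D_0$ be the depth of the circuit, and put $K=4nPr\Gamma(4\nu^2\Gamma)^{D_0}$. By~\eqref{eq:decay}, probes add at most
\[
K\Big(\sum_{i'<i}Z_{i'}+2^{-J}\sum_{i'}Z_{i'}\Big)
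\]
to the latency of a reporter of register $i$. Choose $Z_i=(4K)^i$ and $J=\lceil\log_2(4KZ_{m-1})\rceil$. Then this quantity is at most $Z_i$.

Since $\log K$ is quasi-polynomial, so is the description of the game. In case (ii) the game is explicit. In case (i) it is in product form, because for a fixed direction the tasks of a player involve disjoint resources.

\subsection{Correctness of the Reduction}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Consider a $\rho$-equilibrium. We use that, for large $d$, $\rho\le\Delta\le r^d$ and $\nu^d\ge6r\rho(r+1)^d$.

\emph{All gates are correct.} Proceed in topological order. A player of gate $g$ has latency at most $3\Gamma\pi_g$ if she guesses correctly, and at least $\nu^d\Gamma\pi_g$ otherwise. So she guesses correctly.

\emph{All locks of false claims are jammed.} A lock player who uses only permitted labels has latency at most $3(r+1)^d\Lambda p_\tau$, since her sites, readings and probes each contribute at most a third of this. She always has such a strategy. If she uses forbidden labels on an $\eta$ fraction of her mass, her latency is at least $\eta\nu^d\Lambda p_\tau$. Hence $\eta\le1/(2r)$, and Lemma~\ref{lem:jam} applies.

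\emph{All $\beta_i$ equal $1$.} Otherwise let $i$ be least with $\beta_i=0$. Then $t_i=t+1$. We show, layer by layer, that the locks of true claims in register $i$ are open. It suffices to check the third condition of Lemma~\ref{lem:open}.

In layer $1$, a canonical label contributes $\Lambda p$, and any other label contributes at least $\nu^d\Lambda p\ge\Delta\Lambda p$. In a higher layer, use Lemma~\ref{lem:claims}(b). A canonical label reads only open locks, so it contributes at most
\[
\frac{G}{4(r+1)}\Lambda p+\Lambda p\le2^{d+1}\Lambda p.
\]
Any other label reads a jammed lock in at least a quarter of its pairs, so it contributes at least $B\Lambda p/(16(r+1))=\Delta\Lambda p$. This completes the induction.

A reporter of register $i$ therefore has latency at most $(G+1)Z_i$ on the correct bit of $y_{t_i}$, and at least $BZ_i$ on the other bit. Since $B>\rho(G+1)$, we get $Y_i=y_{t_i}$. So $\beta_i=1$, a contradiction.

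It follows that $t_0=2^m-1$ and $\mathsf V(t_0,Y_0)=1$. Thus $Y_0$ solves the SVL instance.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:claims}}\label{app}

We use two published results.

\emph{Low-degree test}~\cite{RS}. Let $\F$ be a prime field with $|\F|>D+2$. For $f:\F^M\to\F$ and $h\in\F^M$, put
\[
f^h(\zeta)=\sum_{i=1}^{D+1}(-1)^{i+1}\binom{D+1}{i}f(\zeta+ih).
\]
If $f$ is a polynomial of total degree at most $D$, then $f^h=f$. Conversely, if $\Pr_{\zeta,h}[f^h(\zeta)\ne f(\zeta)]\le\delta<1/(2(D+2)^2)$, then $f$ differs from such a polynomial on at most a $2\delta$ fraction of the points.

\emph{Parallel repetition}~\cite{Rao}. There is a universal constant $c>0$ such that, if a two-prover projection game has value at most $1-\varepsilon$, its $R$-fold repetition has value at most $(1-\varepsilon/2)^{c\varepsilon R}$.

\paragraph{The claims.}
Write $\mathsf V$ with NAND gates, and index its wires by $\{0,1\}^{M/3}$, where $M=O(\log n)$. Put $D=2M$. Let $\F$ be a prime field with $|\F|\ge12D$, to be specified below. A function $A$ from the indices to $\F$ describes an accepting run with first argument $t$ exactly when the following expressions vanish:
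\begin{itemize}
\item $A(a)A(b)+A(z)-1$, for each gate $z=\mathrm{NAND}(a,b)$;
\item $A(z)^2-A(z)$, for each input wire $z$ of $y$;
\item $A(z)$ minus its prescribed value, for the wires of $t$, the output (value $1$), and the unused indices (value $0$).
\end{itemize}
By the promise there is exactly one such $A$. Extend it multilinearly.

Attach expressions of the first kind to the triple $(a,b,z)$, the others to $(z,z,z)$, and $0$ to all remaining triples. Let $G_1,G_2,G_3$ be the multilinear extensions of the three tables of coefficients, so that
\begin{equation}\label{eq:P0}
P_0(a,b,z)=G_1(a,b,z)A(a)A(b)+G_2(a,b,z)A(z)+G_3(a,b,z)
\end{equation}
takes these expressions as its values on $\{0,1\}^M$. The $G_i$ can be computed from $t$.

Let $L_jP=(1-\zeta_j)P|_{\zeta_j=0}+\zeta_jP|_{\zeta_j=1}$. View $A$ as a polynomial on $\F^M$, writing $A(a)$ for $A(a,0,0)$. Consider~\eqref{eq:P0} together with the identities
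\begin{equation}\label{eq:ids}
\begin{gathered}
A(a,b,z)=A(a,0,0),\qquad L_jA=A\quad(1\le j\le M),\\
P_j=L_jP_{j-1}\quad(1\le j<M),\qquad L_MP_{M-1}=0.
\end{gathered}
\end{equation}
The second line forces $P_0$ to vanish on $\{0,1\}^M$. So the system has exactly one polynomial solution $F_t=(A,P_0,\dots,P_{M-1})$. Its components have degree at most $D$, and it can be computed from $(t,y_t)$.

Write elements of $\F^{M+1}$ in binary, as strings of length $\ell$. A \emph{claim} is a triple $(\xi,\mu,b)\in\F^M\times\{0,1\}^\ell\times\{0,1\}$. It is true at time $t$ if $\langle\mu,F_t(\xi)\rangle\equiv b\pmod2$. The bits of $y_t$ are values of $A$, so statements about them are claims.

\paragraph{A test for a claim.}
Given a table $f:\F^M\to\F^{M+1}$, choose $\zeta$ and $h$ uniformly at random, and check that
\begin{enumerate}
\item $f^h(\zeta)=f(\zeta)$;
\item $f^h$ satisfies~\eqref{eq:P0} and~\eqref{eq:ids} at the point $\zeta$;
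\item $\langle\mu,f^h(\xi)\rangle\equiv b\pmod 2$.
\end{enumerate}
The test reads at most $q=O(MD)$ points. They do not depend on $t$, and each is uniformly distributed. If the claim is true, $F_t$ always passes.

If the claim is false, every table fails with probability at least $\delta=1/(8q(M+1)(D+2)^2)$. Indeed, suppose the first check fails with probability less than $\delta$. Apply the low-degree test to each component. We obtain a polynomial map $\tilde F$ of degree at most $D$ that, with probability at least $3/4$, agrees with $f$ at all points read. If $\tilde F=F_t$, the third check then fails. Otherwise $\tilde F$ violates an identity of degree at most $3D$. By the Schwartz--Zippel lemma it does so at $3/4$ of all points or more, so the second check fails with probability at least $1/2$.

We want every outcome of the random choices to admit passing answers. So add a fair coin to the test. Whenever the checks are unsatisfiable, replace them by the condition that the lowest bit of the first component of $f(\zeta)$ equals the coin. This affects only false claims, and the failure probability remains at least $\delta/2$.

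\paragraph{Questions and labels.}
Form a projection game as follows. The first prover receives the random choices of the test and gives passing answers. The second prover receives a random one of the points read, and must give the same answer there. For a false claim the value is at most $1-\delta/(2q)$. After $R=\polylog(n)$ repetitions it is at most $\varepsilon_0=1/(96r^2)$. Note that $q$ and $R$ do not depend on $\F$.

Let $H=r(r+2)^d$, and sample $H$ independent rounds of the repeated game. A \emph{question} $u$ consists of everything the first prover receives in these rounds. A \emph{view} is a pair $v=(i,v_i)$, where $i\le H$ is uniform and $v_i$ is what the second prover receives in round $i$. For a false claim, the game with inputs $u$ and $v$ still has value at most $\varepsilon_0$, as one sees by fixing $i$ and the other rounds.

The tests in $u$ read a list of at most $Q=HRq$ points, where each test lists its distinct points once. Choose $\F$ of polylogarithmic size with $|\F|\ge12DQ$. Let $\gamma_u:\F\to\F^M$ be a curve of degree less than $Q$ that visits this list at the parameters $1,2,\dots$.

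A \emph{label} of $u$ is a polynomial map $a:\F\to\F^{M+1}$ of degree at most $DQ$. Its values at $1,2,\dots$ serve as answers, and it is \emph{valid} if they pass all tests in $u$. Valid labels exist by interpolation. Let $\pi_{u,v}(a)$ be the answer that $a$ requires from the second prover on view $v$. The \emph{canonical} label is $F_t\circ\gamma_u$.

For each $s\in\F$ and $\mu\in\{0,1\}^\ell$, the question has the pair of claims $(\gamma_u(s),\mu,0)$ and $(\gamma_u(s),\mu,1)$. Label $a$ asserts the one whose last entry is $\langle\mu,a(s)\rangle\bmod2$.

\paragraph{Cells.}
Choose a view $v$, and questions $u_1,\dots,u_r$ independently conditional on $v$. Independently, choose a function $\chi$ from the second prover's answers to $\{1,\dots,r\}$, out of a uniform $r$-wise independent family of quasi-polynomial size. A label $a$ of $u_j$ \emph{fills position $j$} if $\chi(\pi_{u_j,v}(a))=j$.

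All these objects are described by $\polylog(n)$ bits, which gives the bounds on running time. It remains to verify the four properties.

\emph{(a)} In a given cell, $\chi(\pi_{u,v}(a))$ is a single number. A given position is filled with probability $p_u/r$.

\emph{(b)} The canonical labels of $u_1,\dots,u_r$ have the same projection to $v$, so exactly one position is filled. They assert true claims by definition. Any other label differs from the canonical one for at least half of all $s$. For each such $s$, it asserts a false claim for half of all $\mu$.

\emph{(c)} Let $\eta_v=\Pr[u\in W\mid v]$. Its mean is at least $1/2$, so $\eta_v\ge1/4$ with probability at least $1/3$. Let
\[
\theta_v=\sum_{j<j'}\Pr\big[u_j,u_{j'}\in W\text{ and }\pi_{u_j,v}(a_j(u_j))=\pi_{u_{j'},v}(a_{j'}(u_{j'}))\;\big|\;v\big].
\]
Each summand has mean at most $\varepsilon_0$, because the first prover can play $a_j$ while the second samples $u_{j'}$ and projects $a_{j'}(u_{j'})$. By Markov's inequality, $\theta_v\le3r^2\varepsilon_0=1/32$ with probability at least $5/6$.

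So with probability at least $1/6$, the view satisfies both bounds. Given such a view, all $u_j$ lie in $W$ with probability at least $4^{-r}$. Given this too, two projections coincide with probability at most $\theta_v/\eta_v^2\le1/2$. If the projections are distinct, $\chi$ maps them to $1,\dots,r$ in order with probability $r^{-r}$. Multiplying gives $(4r)^{-r}/12$.

\emph{(d)} Let $X$ be one of the sets, and let $\eta_v=\Pr[u\in X\mid v]$. The rounds are independent. So the variables $\mathbb E[1_X\mid v_i]-\Pr[X]$, for $i\le H$, are projections of $1_X$ onto mutually orthogonal subspaces, and their variances sum to at most $2^{-d}$. Hence $\eta_v$ has variance at most $2^{-d}/H$. By Chebyshev's inequality, $\Pr[\eta_v>2^{1-d}]\le2^d/H$.

The views for which this happens for some $X_j$ contribute at most $r2^d(r+2)^d/H=2^d$ to $\mathbb E[(2+Y)^d]$. For any other view, use $2+Y\le2(3/2)^Y$ and the conditional independence of the $u_j$:
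\[
\mathbb E[(2+Y)^d\mid v]\le2^d\big(1+2^{1-d}(3/2)^d\big)^r\le2^{d+1}
\]
for large $d$. The two contributions sum to at most $3\cdot2^d$. \qed

\end{document}
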